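\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{dfn}{Definition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\la}{\lambda}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\dv}{\operatorname{div}}

\begin{document}
\title{A scaling proof that the Lee--Wang flows\\ lose no mass}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Lee and Wang proved that certain Hamiltonian stationary self-shrinkers and self-expanders in $\C^n$, joined along their common asymptotic cone, form an eternal Brakke flow without mass loss. They proved the same for the periodic Lagrangian examples of Joyce, Lee and Tsui. We give a short, self-contained proof of both theorems in every dimension. It uses scaling and a dyadic partition of unity, and no volume form has to be computed.
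\end{abstract}

\section{Introduction}

Special Lagrangian submanifolds minimize volume \cite{hl}. One may therefore look for them by minimizing volume among Lagrangians, or by running the mean curvature flow. Both methods meet singularities. The first leads to the cones of Schoen and Wolfson \cite{sw}, and the second calls for a weak notion of flow such as Brakke's \cite{br}. Lee and Wang \cite{lw1,lw2} found explicit Lagrangian flows which shrink onto cones of this kind and expand out of them again, and showed that no mass is lost on the way. In this article we simplify the proof.

We work in $\C^n$, with Hermitian product $\langle z,z'\rangle=\sum_j z_j\bar z_j'$, Euclidean product $z\cdot z'=\re\langle z,z'\rangle$, and complex structure $J$ given by multiplication by $i$. A Lagrangian plane has the form $U\R^n$ with $U$ unitary, and its Lagrangian angle is $\arg\det U$, taken modulo $\pi$. On an immersed Lagrangian submanifold, the angle $\theta$ of the tangent plane determines the mean curvature vector by the standard formula
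\begin{equation}\label{mcv}
H=J\nabla\theta .
\end{equation}

\begin{dfn}
A Lagrangian submanifold is Hamiltonian stationary if $\Delta\theta=0$. A submanifold whose position vector $F$ satisfies $F^\perp=2cH$ is a self-shrinker if the constant $c$ is negative, and a self-expander if it is positive.
\end{dfn}

The following are Theorems 1.1 and 1.2 of \cite{lw2}. As in the computations there, each $V_t$ is regarded as a varifold through its parametrization. Brakke flow and mass loss are defined in \S\ref{brakke}.

\begin{thm}\label{thm1}
Let $\la_1,\dots,\la_n$ be nonzero integers with $\Lambda=\sum_j\la_j>0$, and let
\[
V_t=\Big\{(x_1e^{i\la_1s},\dots,x_ne^{i\la_ns}):\ 0\le s<\pi,\ x\in\R^n,\ \sum_j\la_jx_j^2=-2\Lambda t\Big\}.
\]
Each $V_t$ is a Hamiltonian stationary Lagrangian. It is a self-shrinker, a cone or a self-expander according as $t<0$, $t=0$ or $t>0$. The family $(V_t)_{t\in\R}$ is an eternal Brakke flow without mass loss.
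\end{thm}

The second theorem concerns the system
\begin{equation}\label{ode}
w_j'=\la_je^{i\theta}\prod_{l\ne j}\bar w_l\quad(1\le j\le n),\qquad
\theta'=\alpha\im\big(e^{-i\theta}w_1\cdots w_n\big)
\end{equation}
for smooth functions $w_j:\R\to\C\setminus\{0\}$ and $\theta:\R\to\R$. Joyce, Lee and Tsui introduced it and found many solutions with periodic $w_j$ \cite[Theorems A and F]{jlt}.

\begin{thm}\label{thm2}
Let $1\le k<n$, let $\la_1,\dots,\la_k$ be positive, and let $\la_{k+1},\dots,\la_n$ be negative. Take any solution of \eqref{ode} with $\alpha=1$ in which $w_1,\dots,w_n$ have period $T$, and let
\[
V_t=\Big\{(x_1w_1(s),\dots,x_nw_n(s)):\ 0\le s<T,\ x\in\R^n,\ \sum_j\la_jx_j^2=2t\Big\}.
\]
Each $V_t$ is Lagrangian. It is a self-shrinker, a cone or a self-expander according as $t<0$, $t=0$ or $t>0$. The family $(V_t)_{t\in\R}$ is an eternal Brakke flow without mass loss.
\end{thm}

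The difficulty lies at $t=0$. The proof in \cite{lw2} puts polar coordinates on the quadrics, computes their volume forms, and finds dominating functions. This is done for each family and each sign of $t$, with modifications when $k=1$ or $n-1$. Surfaces need further integral estimates, which for Theorem~\ref{thm1} are taken from \cite{lw1}. We replace all these computations by one observation. The $V_t$ are the level sets of a submersion on a single manifold, and dilations permute them. So the area of $V_t$ in a spherical shell of radius $r$ is at most $Cr^n$, uniformly in $t$, and the required limits follow from the Weierstrass $M$-test.

Two steps are retained from \cite{lw1}: the use of the mean value theorem at $t=0$, and, for surfaces, the distinction between test functions that vanish at the origin and those that do not. Proposition~\ref{geo} is essentially \cite[Theorem A]{jlt}, and we include a short proof. The examples of Theorem~\ref{thm1} have been described as level sets of a moment map by Yamamoto \cite{ya} and Konno \cite{ko}. Dyadic decomposition is a standard device, and so is the use of area bounds to remove small singular sets. Chodosh, Choi, Mantoulidis and Schulze \cite[Appendix F]{ccms} extend Brakke flows with bounded area ratios across such sets, and Chen \cite{ch} joins flows of hypersurfaces across a conical singularity. Those results give Brakke's inequality, whereas the theorems above assert equality at the singular time itself. We do not use them.

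In \S2 we place both families in one construction. In \S3 we treat the singular time and prove Theorem~\ref{thm1}. Theorem~\ref{thm2} is deduced in \S4.

\section{Self-Similar Examples}
\subsection{The construction}\label{con}

Fix nonzero real numbers $\la_1,\dots,\la_n,\alpha$ and a solution of \eqref{ode} such that
\[
w_j(s+T)=\epsilon_jw_j(s)\qquad\text{for some $T>0$ and signs }\epsilon_j=\pm1 .
\]
Let $M$ be the quotient of $(\R^n\setminus\{0\})\times\R$ by the identification $(x,s+T)\sim(\epsilon_1x_1,\dots,\epsilon_nx_n,s)$. The functions $|x|$ and
\[
F(x,s)=(x_1w_1(s),\dots,x_nw_n(s)),\qquad \tau(x,s)=\frac1{2\alpha}\sum_j\la_jx_j^2
\]
are well defined on $M$. Put $M_t=\tau^{-1}(t)$. The following facts are immediate.
\begin{itemize}
\item[(a)] $\tau$ is a submersion, so each $M_t$ is an $n$-manifold without boundary, possibly empty.
\item[(b)] The shells $\{r\le|x|\le R\}$, $r>0$, are compact, and $|F|$ is comparable to $|x|$. For $t\ne0$, $|x|$ has a positive lower bound on $M_t$, so $F:M_t\to\C^n$ is proper.
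\item[(c)] For $r>0$, the dilation $x\mapsto rx$ maps $M_t$ onto $M_{r^2t}$ and multiplies $F$ by $r$. In particular $F(M_0)\cup\{0\}$ is a cone.
\end{itemize}

\subsection{The geometry of the examples}

\begin{pro}\label{geo}
For every $t$, the map $F:M_t\to\C^n$ is a Lagrangian immersion with angle $\theta(s)$, and
\begin{equation}\label{H}
H=\theta'\,\frac{i\,\partial_sF}{|\partial_sF|^2},\qquad F^\perp=2tH,\qquad |H|\le\frac C{|x|},
\end{equation}
with $C$ independent of $t$. If $M_t$ is nonempty, then $H\not\equiv0$ on $M_t$.
\end{pro}

\begin{proof}
Put $W=\operatorname{diag}(w_1,\dots,w_n)$, $\beta=e^{i\theta}\,\overline{\det W}\ne0$ and $N=(\la_jx_j/\bar w_j)_j$. Then \eqref{ode} gives
\[
\partial_sF=\beta N,\qquad\theta'=\alpha\im\bar\beta .
\]
The plane $P=W\R^n$ is Lagrangian with angle $\arg\det W$. It contains $F=Wx$ and $N\neq0$, and
\begin{equation}\label{pair}
\langle Wv,N\rangle=\sum_j\la_jx_jv_j=\alpha\,d\tau(v)\qquad(v\in\R^n).
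\end{equation}
Hence $dF$ maps the tangent space of $M_t$ onto $(P\cap N^\perp)\oplus\R\beta N$. This is the image of $P$ under the unitary map which multiplies $N$ by $\beta/|\beta|$ and fixes its Hermitian complement. So it is a Lagrangian $n$-plane, with angle $\arg\det W+\arg\beta=\theta$.

The two summands are orthogonal, so \eqref{mcv} gives the formula for $H$. It follows that $|H|\le|\alpha|/|N|\le C/|x|$. The normal space is $i(P\cap N^\perp)\oplus\R\,i\partial_sF$, and $F\in P$ is orthogonal to the first summand. By \eqref{pair} with $v=x$,
\[
F\cdot i\partial_sF=\re\big(-i\bar\beta\langle F,N\rangle\big)=2\alpha t\im\bar\beta=2t\theta' .
\]
Thus $F^\perp=2tH$. Finally, at a maximum of the periodic function $|w_1|^2$ we have $0=(|w_1|^2)'=2\la_1\re\beta$. For this value of $s$ we get $\theta'\ne0$, and hence $H\ne0$.
\end{proof}

Let $\mu_t$ be the area measure induced on $M_t$, and let $V_t$ be the varifold defined by the immersion $F|_{M_t}$, so that $\|V_t\|=F_*\mu_t$. Its local finiteness at $t=0$ is part of Lemma~\ref{lem} below. Functions and vector fields on $\C^n$ are pulled back by $F$ without change of notation.

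\section{Proof of Theorem \ref{thm1}}
\subsection{Brakke flow}\label{brakke}

A varifold $V$ has generalized mean curvature $h\in L^1_{\rm loc}(\|V\|)$ if its first variation along every $C^1_c$ vector field $X$ equals $-\int X\cdot h\,d\|V\|$.

\begin{dfn}[\cite{br,lw2}]
A family of varifolds $(V_t)_{t\in\R}$ is an eternal Brakke flow if, for every $t$ and every nonnegative $\phi\in C^1_c(\C^n)$,
\begin{equation}\label{ineq}
\limsup_{t'\to t}\frac{\|V_{t'}\|(\phi)-\|V_t\|(\phi)}{t'-t}\le\int\big(D\phi\cdot h(V_t)-\phi\,|h(V_t)|^2\big)\,d\|V_t\|,
\end{equation}
the value $-\infty$ being allowed. It is without mass loss if equality always holds.
\end{dfn}

For the family of \S2 and a fixed $\phi$, write
\[
m(t)=\int_{M_t}\phi\,d\mu_t,\qquad I(t)=\int_{M_t}D\phi\cdot H\,d\mu_t,\qquad E(t)=\int_{M_t}\phi\,|H|^2d\mu_t .
\]
Let $t\ne0$. Since $F|_{M_t}$ is a proper immersion, the divergence theorem gives
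\begin{equation}\label{div}
\int_{M_t}(\dv_{M_t}X+X\cdot H)\,d\mu_t=0
\end{equation}
for every $C^1_c$ vector field $X$. So $h(V_t)=H$, and the right side of \eqref{ineq} is $I(t)-E(t)$. (As usual, overlapping sheets cause no ambiguity, since they agree to second order at almost every common point.) By (c), $m(t)=|t|^{n/2}\int_{M_{\pm1}}\phi(|t|^{1/2}F)\,d\mu_{\pm1}$, where $\pm$ is the sign of $t$. Differentiating,
\[
2t\,m'(t)=\int_{M_t}(n\phi+D\phi\cdot F)\,d\mu_t=\int_{M_t}\big(\dv_{M_t}(\phi F)+D\phi\cdot F^\perp\big)\,d\mu_t .
\]
With \eqref{div} and $F^\perp=2tH$ this becomes the familiar identity
\begin{equation}\label{smooth}
m'(t)=I(t)-E(t)\qquad(t\ne0).
\end{equation}
Only $t=0$ remains to be considered.

\subsection{Passing through the cone}

For $l\in\Z$ put $\chi_l=\max\{0,\,1-|l+\log_2|x||\}$. These continuous functions form a partition of unity on $M$, and $\chi_l$ is supported in the compact shell $2^{-l-1}\le|x|\le2^{-l+1}$.

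\begin{lem}\label{lem}
Let $f$ be a continuous function on $M$ which vanishes for large $|x|$ and satisfies $|f|\le C|x|^{-p}$ for some $p<n$. Then $f$ is $\mu_t$-integrable for every $t$, and $\int_{M_t}f\,d\mu_t$ is continuous in $t\in\R$.
\end{lem}

\begin{proof}
If $f$ has compact support, this is clear, because by (a) we can use $\tau$ as a local coordinate. In particular $a(t)=\int_{M_t}\chi_0\,d\mu_t$ is continuous. It vanishes for large $|t|$, so it is bounded. For general $f$, (c) gives
\[
\int_{M_t}\chi_l|f|\,d\mu_t\le C'2^{lp}\int_{M_t}\chi_l\,d\mu_t=C'2^{-l(n-p)}a(4^lt)\le C''2^{-l(n-p)} .
\]
Also $\chi_lf=0$ for all sufficiently negative $l$. Hence $\sum_l\int_{M_t}\chi_lf\,d\mu_t$ is a uniformly convergent series of continuous functions of $t$.
\end{proof}

\begin{pro}\label{main}
If the $\la_j$ are not all of the same sign, then $(V_t)_{t\in\R}$ is an eternal Brakke flow without mass loss.
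\end{pro}

\begin{proof}
Here $n\ge2$ and $M_0\neq\emptyset$. Recall that $|H|\le C/|x|$. The lemma with $p=1$ shows that $H$ is locally integrable on $V_0$ and lets us pass to $t=0$ in \eqref{div}. Thus $h(V_0)=H$, and the right side of \eqref{ineq} at $t=0$ is $I(0)-E(0)$. The lemma with $p=0$ and $p=1$ also shows that $m$ and $I$ are finite and continuous.

We claim that $E(t)\to E(0)$ in $[0,\infty]$ as $t\to0$. If $n\ge3$, this is the lemma with $p=2$. If $\phi(0)=0$, then $\phi\le C|x|$, and it is the lemma with $p=1$.

Suppose then that $n=2$ and $\phi(0)>0$. On a two-dimensional cone $|H|^2d\mu_0$ is invariant under dilations, so $c=\int_{M_0}\chi_l|H|^2d\mu_0$ does not depend on $l$. We have $c>0$ because $H\not\equiv0$ on $M_0$. The terms of the series
\[
E(t)=\sum_l\int_{M_t}\chi_l\,\phi\,|H|^2d\mu_t
\]
are nonnegative and continuous in $t$. At $t=0$ they are at least $c\,\phi(0)/2$ for all large $l$. Therefore $E(0)=\infty$ and $E(t)\to\infty$, which proves the claim.

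By \eqref{smooth} and the mean value theorem, for each $t\neq0$ there is a $\xi$ strictly between $0$ and $t$ with
\[
\frac{m(t)-m(0)}t=I(\xi)-E(\xi).
\]
As $t\to0$, the right side tends to $I(0)-E(0)$. This is equality in \eqref{ineq} at $t=0$.
\end{proof}

\subsection{Completion of the proof}

The functions $w_j=e^{i\la_js}$ and $\theta=\Lambda s+\pi/2$ solve \eqref{ode} with $\alpha=-\Lambda$, and $w_j(s+\pi)=(-1)^{\la_j}w_j(s)$. With $T=\pi$, the construction of \S\ref{con} gives the varifolds of Theorem~\ref{thm1}. By (c) and Proposition~\ref{geo}, they are Lagrangian self-shrinkers, a cone, and self-expanders as stated. The induced metric is the Euclidean metric of the quadric plus $(\sum_j\la_j^2x_j^2)\,ds^2$. Its coefficients do not depend on $s$, and $\theta$ is an affine function of $s$. So $\Delta\theta=0$ on every $M_t$.

If some $\la_j$ is negative, Proposition~\ref{main} finishes the proof. If all are positive, then $V_t$ is the zero varifold for $t\ge0$. The difference quotients of $m$ at $0$ are then zero on the right and nonpositive on the left. So both sides of \eqref{ineq} vanish at $t=0$, while \eqref{smooth} covers all other times. This proves Theorem~\ref{thm1}.\qed

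\begin{rem}
The proof of Proposition~\ref{main} shows that $t\mapsto\|V_t\|(\phi)$ is $C^1$ on $\R$ if $n\ge3$ or $\phi(0)=0$. In the remaining case its derivative at $0$ is $-\infty$. When all $\la_j$ are positive, the upper limit in \eqref{ineq} is essential. For example, if $n=2$, the left derivative at $0$ is $-\phi(0)\mu_{-1}(M_{-1})$ and the right derivative is $0$.
\end{rem}

\section{Proof of Theorem \ref{thm2}}

Take $\alpha=1$ and $\epsilon_1=\dots=\epsilon_n=1$ in \S\ref{con}. This gives the varifolds of Theorem~\ref{thm2}. They are Lagrangian and satisfy $F^\perp=2tH$ by Proposition~\ref{geo}, and $V_0$ is a cone by (c). Since $1\le k<n$, the $\la_j$ take both signs, and Proposition~\ref{main} applies.\qed

\end{document}
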